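\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divv}{div}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\mpp}{\mathfrak m^{[p]}}

\title{The choosability conjecture of DeVos via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the choosability conjecture of DeVos for primes that are large compared with the size of the matrix. Namely, if $p>p_0(n)$, then every nonsingular $n\times n$ matrix over $\F_p$ is $(k+2,p-k)$-choosable for every $k$. For a given $k$ it is enough that $p\ge (k+1)(n-2)$, and for $n\le4$ the conjecture holds for all primes. It remains open when $n$ is large compared with $p$.
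\end{abstract}

\maketitle

\section{Introduction}

Call an $n\times n$ matrix $M$ over a finite field \emph{$(a,b)$-choosable} if, for all lists $X_1,\dots,X_n$ of size $a$ and $Y_1,\dots,Y_n$ of size $b$, some $x\in X_1\times\dots\times X_n$ satisfies $Mx\in Y_1\times\dots\times Y_n$. DeVos \cite{DeVos} proposed the following.

\begin{conjecture}[DeVos]\label{conj-DeVos}
Every nonsingular matrix over $\F_p$ is $(k+2,p-k)$-choosable for every $0\le k\le p-2$.
\end{conjecture}

The conjecture says that lists of total size $p+2$ suffice, however this total is split between $x$ and $Mx$. A total of $p+1$ is too small for odd $p$: if $x_1,x_2\in\{1,-1\}$, then one of $x_1+x_2$ and $x_1-x_2$ is zero. Over fields $\F$ of characteristic $2$, DeVos \cite{DeVos} proved that nonsingular matrices are $(k+1,|\F|-k)$-choosable.

Conjecture~\ref{conj-DeVos} is a far-reaching strengthening of the Alon-Jaeger-Tarsi conjecture, which asks for a vector $x$ such that $x$ and $Mx$ are both nowhere zero. Alon and Tarsi \cite{AT} settled the latter over non-prime fields, and Nagy and Pach \cite{NP} settled it for the primes $p>61$, $p\ne79$. Nagy and Pach also showed that nonsingular matrices are $(p-k,p-k)$-choosable when $p>k^{Kk}$, for an absolute constant $K$. Nagy, Pach and Tomon \cite{NPT1,NPT2} extended this to several matrices, and to $k<p^{\alpha}$ for any fixed $\alpha<1/4$ and large $p$. See \cite{Jafari} for several matrices over extension fields. In all these results over $\F_p$ each list contains almost the whole field, so the total size is $(2-o(1))p$.

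We reach the conjectured total size, for any fixed number of matrices.

\begin{theoremA}
For all $n,s\ge1$ there is a $p_0(n,s)$ such that the following holds for every prime $p>p_0(n,s)$. Let $M_1,\dots,M_s$ be nonsingular $n\times n$ matrices over $\F_p$, and let $t_1,\dots,t_s\ge0$ be integers with
$$(t_1+1)+\dots+(t_s+1)\le p.$$
If $C_{i,j}\subseteq\F_p$ and $|C_{i,j}|\le t_i$ for $i\in[s]$, $j\in[n]$, then there is an $x\in\F_p^n$ with $(M_ix)_j\notin C_{i,j}$ for all $i$ and $j$.

In particular, Conjecture~\ref{conj-DeVos} holds for $n\times n$ matrices and every $k$ when $p>p_0(n,2)$.
\end{theoremA}

We do not estimate $p_0(n,s)$. When $k$ is close to either end of its range, a linear bound is enough.

\begin{theoremB}
Let $p$ be a prime and $0\le k\le p-2$. If
$$\min\{k+1,\ p-k-1\}\cdot(n-2)\le p,$$
then every nonsingular $n\times n$ matrix over $\F_p$ is $(k+2,p-k)$-choosable. In particular, Conjecture~\ref{conj-DeVos} holds for every prime when $n\le4$.
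\end{theoremB}

The algebraic statement behind the case $k=1$ is the Permanent conjecture of Kahn: if $M$ is nonsingular, then $(M\ M)$ has an $n\times n$ submatrix with nonzero permanent. For work on this and related problems see Yu \cite{Yu99,Yu25}. We obtain the following as a by-product.

\begin{theoremC}
The Permanent conjecture holds for $n\times n$ matrices over every field of prime characteristic $p\ge2n-4$.
\end{theoremC}

These results fall short of Conjecture~\ref{conj-DeVos}, since our bounds on $p$ depend on $n$. The theorems of \cite{NP,NPT2} hold in all dimensions with much larger lists, so neither set of results contains the other.

The tools come from algebraic geometry. Representing twisted de Rham classes on a hyperplane arrangement by global logarithmic forms goes back, over $\mathbb C$, to Esnault, Schechtman and Viehweg \cite{ESV} and to Schechtman, Terao and Varchenko \cite{STV}. Bath \cite{Bath} and Dotsenko \cite{Dot} have recently developed related ideas. The vanishing theorem that makes the method available in characteristic $p$ is due to Liu \cite{Liu}. Logarithmic de Rham complexes were used to prove the surjectivity of Frobenius traces by Hara \cite{Hara}; see also Bhatt and Singh \cite{BS}. In two variables, our main algebraic statement is essentially Monsky's bound on syzygy gaps \cite{Monsky}.

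Section~\ref{sec-not} fixes the notation and Section~\ref{sec-outline} describes the argument. Section~\ref{sec-prelim} contains the geometric lemmas. In Section~\ref{sec-properties} we compare several properties of a weighted family of linear forms. Theorems A and B are proved in Section~\ref{sec-proof}, and Theorem C in Section~\ref{sec-perm}. Section~\ref{sec-open} lists open problems.

\section{Notations}\label{sec-not}

We write $[n]=\{1,\dots,n\}$. All three theorems are trivial for $n=1$, so we assume $n\ge2$ and put $d=n-1$. From now on $\F$ is an algebraically closed field of characteristic $p>0$, and $V$ is the space of linear forms in $\F[y_1,\dots,y_n]$.

The ideal $\mpp=(y_1^p,\dots,y_n^p)$ contains the $p$-th power of every linear form, so it does not depend on the coordinates. A polynomial lies outside $\mpp$ if and only if it has a monomial with all exponents at most $p-1$. For a homogeneous $f$ of degree $(p-1)n$, let $\tau(f)$ be the coefficient of $(y_1\cdots y_n)^{p-1}$ in $f$. Then $f\notin\mpp$ if and only if $\tau(f)\ne0$.

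A \emph{weighted family} $(E,\lambda)$ is a finite family $E$ of nonzero linear forms spanning $V$, with repetitions allowed, together with positive integers $\lambda_v$ $(v\in E)$ whose sum is $pn$. We put
$$\Phi=\prod_{v\in E}v^{\lambda_v},\qquad P=\prod_{v\in E}v^{\lambda_v-1},\qquad \lambda(T)=\sum_{v\in E,\ v\in T}\lambda_v$$
for subspaces $T\le V$. The family is \emph{balanced} if $\lambda(T)\le p\dim T$ for every $T$.

A \emph{flat} is a subspace $0\ne T\ne V$ spanned by members of $E$. It is \emph{irreducible} if there is no decomposition $T=T_1\oplus T_2$ into nonzero subspaces such that each member of $E$ in $T$ lies in $T_1$ or in $T_2$. For a polynomial $f\neq0$, let $\ord_Tf$ be the largest $r$ such that $f$ lies in the $r$-th power of the ideal generated by $T$.

Let $W_2$ be the ring of Witt vectors of length two over $\F$. We call $E$ \emph{liftable} if the coefficient vectors of its members can be lifted to $W_2^n$ so that the lifts of any $n$ linearly dependent members have determinant zero.

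Finally, we recall the Combinatorial Nullstellensatz \cite{Alon} in the form we need: a polynomial over $\F_p$ whose top homogeneous part lies outside $\mpp$ does not vanish identically on $\F_p^n$.

\section{Outline of the proof}\label{sec-outline}

Give each row of $M_i$ the weight $t_i+1$. By the Combinatorial Nullstellensatz, it is enough to show that $P\notin\mpp$. In other words, we need a multiple $f$ of $P$, of degree $(p-1)n$, with $\tau(f)\ne0$.

To such an $f$ we attach a rational differential form of top degree on $\mathbb P^d$. Modulo exact forms, it depends only on $\tau(f)$. So the question is whether one particular nonzero de Rham class $\kappa$ has a representative that vanishes to the prescribed order along each hyperplane.

We blow up the arrangement until it has normal crossings. Adding an exact form can then raise the order of vanishing along a boundary divisor, unless the current order is divisible by $p$. This works locally, and a vanishing theorem makes it global. Hence only the numbers $\lceil\lambda(T)/p\rceil$ matter, and each required order of vanishing can be relaxed by up to $p-1$.

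In the range of Theorem B, the $(p-1)$-st power of the product of one basis already satisfies the relaxed requirements. For Theorem A we lift the arrangement modulo $p^2$, which is possible for large $p$, and obtain the class $\kappa$ from the theorem of Deligne and Illusie.

\section{Preliminary geometric lemmas}\label{sec-prelim}

\subsection{The wonderful model}

Fix a weighted family $(E,\lambda)$ and choose coordinates with $y_n\in E$. Each flat $T$ cuts out a linear subspace $L_T\subset\mathbb P^d$. Blow up the strict transforms of the $L_T$, for $T$ irreducible, in order of increasing dimension. The result is the minimal wonderful model $X$ of De Concini and Procesi \cite{DP}. It is smooth and projective, and the preimage of the arrangement is a simple normal crossing divisor
$$D=\sum_{T\ \mathrm{irreducible}}D_T.$$
For a divisor $Z$ supported on $D$, we write $Z_T$ for the coefficient of $D_T$.

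Put $u_i=y_i/y_n$ and $\omega=du_1\wedge\dots\wedge du_d$. For a homogeneous polynomial $f$, put $f^\flat=f/y_n^{\deg f}$. Let $\varepsilon_T=1$ if $y_n\in T$, and $\varepsilon_T=0$ otherwise. The valuation of $D_T$ is the order of vanishing along $L_T$, so
\begin{equation}\label{eq-ordf}
\ord_{D_T}f^\flat=\ord_Tf-\varepsilon_T\deg f.
\end{equation}
The divisor of $\omega$ on $\mathbb P^d$ is $-n\{y_n=0\}$, and $D_T$ has discrepancy $\dim T-1$. Therefore, as a rational section of the line bundle $\Omega_X^d(\log D)$, the form $\omega$ has divisor
\begin{equation}\label{eq-ordomega}
\sum_T(\dim T-n\varepsilon_T)D_T.
\end{equation}

\begin{lemma}[Liu]\label{lem-Liu}
We have $H^i(X,\Omega_X^j(\log D))=0$ for all $i>0$ and $j\ge0$.
\end{lemma}

\begin{proof}
For the model $(\widehat X,\widehat D)$ in which all flats are blown up, this is \cite[Theorem A(i)]{Liu}, which holds in every characteristic. That model is obtained from $X$ by repeatedly blowing up intersections of boundary components. Hence $\pi:\widehat X\to X$ satisfies $\pi^*\Omega_X^j(\log D)=\Omega^j_{\widehat X}(\log\widehat D)$ and $R\pi_*\mathcal O_{\widehat X}=\mathcal O_X$. The projection formula gives the statement for $X$.
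\end{proof}

\subsection{Complexes of logarithmic forms}

For a divisor $Z$ supported on $D$, let
$$K(Z)=\Omega_X^\bullet(\log D)(-Z).$$
This is a subcomplex of the de Rham complex of rational forms. The generic stalk of its top cohomology sheaf is
$$H=\Omega^d_{\F(X)}\big/d\Omega^{d-1}_{\F(X)},$$
which does not depend on $Z$. Passing to this stalk gives a map
$$\rho_Z:\HH^d(X,K(Z))\longrightarrow H^0\big(X,\mathcal H^d(K(Z))\big)\longrightarrow H.$$
These maps are compatible with the inclusions $K(Z)\subseteq K(Z')$ for $Z'\le Z$.

Let $\kappa\in H$ be the class of $(u_1\cdots u_d)^{p-1}\omega$. It is the image of $\omega$ under the inverse Cartier isomorphism \cite[Theorem 7.2]{Katz}, so $\kappa\ne0$.

\begin{lemma}\label{lem-tau}
If $f$ is homogeneous of degree $(p-1)n$, then the class of $f^\flat\omega$ in $H$ is $\tau(f)\kappa$.
\end{lemma}

\begin{proof}
The form $u_1^{a_1}\cdots u_d^{a_d}\,\omega$ is exact if some $a_i\not\equiv-1\pmod p$. The monomials of $f^\flat$ have degree at most $(p-1)n<(p-1)d+p$. So the only one with all exponents congruent to $-1$ is $(u_1\cdots u_d)^{p-1}$, and its coefficient is $\tau(f)$.
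\end{proof}

The next lemma is standard (compare \cite{EV,Hara}). We include its short proof.

\begin{lemma}\label{lem-qis}
If $Z'\le Z$ and $\lceil Z'_T/p\rceil=\lceil Z_T/p\rceil$ for every $T$, then the inclusion $K(Z)\subseteq K(Z')$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By induction we may assume that $Z=Z'+D_T$. The hypothesis then says that $z=Z'_T$ is not divisible by $p$. The statement is local, so take coordinates $w_1,\dots,w_d$ in which $D$ is a union of coordinate hyperplanes and $D_T=\{w_1=0\}$. Contraction with $\theta=w_1\,\partial/\partial w_1$ preserves both complexes. The Lie derivative $d\iota_\theta+\iota_\theta d$ acts on $K(Z')/K(Z)$ as multiplication by $z$. Since $z\ne0$ in $\F$, this quotient is acyclic.
\end{proof}

\subsection{Lifting modulo $p^2$}

\begin{lemma}\label{lem-DI}
Assume that $E$ is liftable and $n\le p$. Let $N$ be a divisor supported on $D$ with $N_T\le\dim T-n\varepsilon_T$ for every $T$. Then $\kappa$ lies in the image of $\rho_{pN}$.
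\end{lemma}

\begin{proof}
We first lift $(X,D)$. Let $T$ be a flat, and choose a basis of $V$ in $E$ that contains a basis $B_T$ of $T$. Its lift is a basis of $W_2^n$. If $v\in E$ lies in $T$, then by Cramer's rule the lift of $v$ has zero coordinates outside $B_T$. So the lifts of the members of $T$ span a free direct summand of rank $\dim T$, and this construction is compatible with sums of flats. Thus the subspaces $L_T$ lift to linear subspaces of $\mathbb P^d_{W_2}$ with the same scheme-theoretic intersection pattern. The same sequence of blow-ups then gives a smooth lifting of $X$, together with a lifting of $D$ that has relative normal crossings.

Let $F:X\to X'$ be the relative Frobenius morphism, and let $D',N'$ be the divisors on $X'$ corresponding to $D,N$. The theorem of Deligne and Illusie \cite[Theorem 2.1 and 4.2.3]{DI} states the following. If $(X,D)$ lifts to $W_2$ and $\dim X<p$, then in the derived category of $X'$ there is an isomorphism
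$$\bigoplus_j\Omega^j_{X'}(\log D')[-j]\ \cong\ F_*\Omega_X^\bullet(\log D)$$
that induces the inverse Cartier isomorphism on cohomology sheaves.

Tensor this isomorphism with $\mathcal O_{X'}(-N')$. The right-hand side becomes $F_*K(pN)$. Hence every global section of $\Omega^d_{X'}(\log D')(-N')$ gives a class in $\HH^d(X,K(pN))$, whose image under $\rho_{pN}$ is the inverse Cartier image of that section. By \eqref{eq-ordomega} and the hypothesis on $N$, the form on $X'$ corresponding to $\omega$ is such a section. Its inverse Cartier image is $\kappa$.
\end{proof}

\begin{lemma}\label{lem-lift}
For all $n$ and $m$ there is a $p_1(n,m)$ such that, if $p>p_1(n,m)$, every family of $m$ linear forms in $V$ is liftable.
\end{lemma}

\begin{proof}
For a collection $\mathcal N$ of $n$-element subsets of $[m]$, let $Y_{\mathcal N}$ be the scheme over $\mathbb Z$ of $n\times m$ matrices whose minors indexed by $\mathcal N$ vanish. An integral scheme of finite type that dominates $\Spec\mathbb Z$ has a dense open subscheme that is smooth over $\mathbb Z$. So, by Noetherian induction, $Y_{\mathcal N}$ is covered by finitely many locally closed integral subschemes, each of which is smooth over $\mathbb Z$ or lies over a single prime. Let $p_1(n,m)$ exceed all primes that occur in this way, for all $\mathcal N$.

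Given a family of $m$ forms, let $\mathcal N$ consist of its dependent $n$-element subsets. The family is an $\F$-point of $Y_{\mathcal N}$. If $p>p_1(n,m)$, this point lies on one of the smooth pieces, so it lifts to a $W_2$-point of $Y_{\mathcal N}$.
\end{proof}

\section{Properties of weighted families and their connection}\label{sec-properties}

Let $Z=\divv(\Phi^\flat)$. By \eqref{eq-ordf} we have $Z_T=\lambda(T)-pn\varepsilon_T$.

\begin{proposition}\label{prop-main}
Consider the following properties of a weighted family $(E,\lambda)$.
\begin{itemize}
\item[(P1)] There is a homogeneous $f\notin\mpp$ of degree $(p-1)n$ such that every irreducible flat $T$ satisfies
$$\ord_Tf+\dim T>p\big(\lceil\lambda(T)/p\rceil-1\big).$$
\item[(P2)] The family is balanced and liftable, and $n\le p$.
\item[(P3)] The class $\kappa$ lies in the image of $\rho_Z$.
\item[(P4)] We have $P\notin\mpp$.
\end{itemize}
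Each of \emph{(P1)} and \emph{(P2)} implies \emph{(P3)}, and \emph{(P3)} implies \emph{(P4)}.
\end{proposition}

The polynomial $f$ in (P1) need not be divisible by any member of $E$. The condition is automatic at every flat of weight at most $p$.

\begin{proof}
Define a divisor $N$ by
$$N_T=\lceil Z_T/p\rceil=\lceil\lambda(T)/p\rceil-n\varepsilon_T,$$
and let $Z'=pN-(p-1)D$. Then $Z'\le Z\le pN$, and $\lceil Z'_T/p\rceil=N_T$ for every $T$.

\smallskip
(P1)$\,\to\,$(P3). The form $f^\flat\omega$ is regular outside $D$. By \eqref{eq-ordf} and \eqref{eq-ordomega}, its order along $D_T$ as a section of $\Omega_X^d(\log D)$ is
$$\ord_Tf+\dim T-pn\varepsilon_T\ \ge\ p\lceil\lambda(T)/p\rceil-(p-1)-pn\varepsilon_T\ =\ Z'_T.$$
So it is a global section of the top term of $K(Z')$, and it defines a class in $\HH^d(X,K(Z'))$. By Lemma~\ref{lem-tau}, the image of this class in $H$ is $\tau(f)\kappa$, where $\tau(f)\ne0$. By Lemma~\ref{lem-qis}, the class comes from $\HH^d(X,K(Z))$.

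\smallskip
(P2)$\,\to\,$(P3). Since the family is balanced, $N_T\le\dim T-n\varepsilon_T$ for every $T$. By Lemma~\ref{lem-DI}, $\kappa$ lies in the image of $\rho_{pN}$. This map factors through $\rho_Z$, because $K(pN)\subseteq K(Z)$.

\smallskip
(P3)$\,\to\,$(P4). The divisor $Z$ is principal, so the $j$-th term of $K(Z)$ is isomorphic to $\Omega_X^j(\log D)$. By Lemma~\ref{lem-Liu}, no term of $K(Z)$ has higher cohomology. Hence $\HH^d(X,K(Z))$ is computed by the complex of global sections, and $\kappa$ is the class of $\Phi^\flat\eta$ for some $\eta\in H^0(X,\Omega_X^d(\log D))$.

On $\mathbb P^d$, the form $\eta$ has at most simple poles along the hyperplanes of $E$, and no other poles. Therefore
$$\eta=\frac{G\,y_n^{n}}{\prod_{v\in E}v}\,\omega$$
for a homogeneous polynomial $G$ of degree $|E|-n$. The polynomial $PG$ has degree $(p-1)n$, and $\Phi^\flat\eta=(PG)^\flat\omega$. Lemma~\ref{lem-tau} gives $\tau(PG)=1$. So $PG\notin\mpp$, and hence $P\notin\mpp$.
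\end{proof}

\section{Proof of Theorems A and B}\label{sec-proof}

We use the following observation in both proofs. Suppose that the members of $E$ have coefficients in $\F_p$ and that $P\notin\mpp$. Let $C_v\subseteq\F_p$ have size $\lambda_v-1$ for each $v\in E$. The top homogeneous part of
$$\prod_{v\in E}\ \prod_{c\in C_v}(v-c)$$
is $P$. By the Combinatorial Nullstellensatz,
\begin{equation}\label{eq-avoid}
\text{some $x\in\F_p^n$ satisfies $v(x)\notin C_v$ for every $v\in E$.}
\end{equation}

\begin{proof}[Proof of Theorem A]
Let $p_0(n,s)=\max\{n,p_1(n,sn)\}$. By increasing $t_1$ and enlarging the sets $C_{i,j}$, we may assume that $\sum_i(t_i+1)=p$ and $|C_{i,j}|=t_i$.

Let $E$ consist of the rows of all the matrices, regarded as linear forms over $\overline{\F}_p$, and give the rows of $M_i$ the weight $t_i+1$. The total weight is $pn$. A subspace $T$ contains at most $\dim T$ rows of each matrix, so the family is balanced. It is liftable by Lemma~\ref{lem-lift}. Thus (P2) holds, and Proposition~\ref{prop-main} gives $P\notin\mpp$. Now apply \eqref{eq-avoid}.

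For Conjecture~\ref{conj-DeVos}, let $M_1$ be the identity matrix, and take $M_2=M$, $t_1=p-k-2$ and $t_2=k$.
\end{proof}

Theorem B follows from a statement that holds over every field of characteristic $p$ and makes no liftability assumption. Let $M$ be a nonsingular $n\times n$ matrix over $\F$ with rows $\ell_1,\dots,\ell_n$. Let $E$ consist of the coordinate forms $x_1,\dots,x_n$ and the forms $\ell_1,\dots,\ell_n$. For a flat $T$, put
$$a(T)=|\{i:\ell_i\in T\}|,\qquad b(T)=|\{j:x_j\in T\}|.$$
Taking maxima over the irreducible flats, define
$$\Delta_+=\max_T\big(a(T)-b(T)\big),\qquad \Delta_-=\max_T\big(b(T)-a(T)\big).$$

\begin{theorem}\label{thm-two}
Let $0\le k\le p-2$. If $(k+1)\Delta_+\le p$ or $(p-k-1)\Delta_-\le p$, then
$$(x_1\cdots x_n)^{p-k-2}(\ell_1\cdots\ell_n)^k\notin\mpp.$$
This holds in particular if $\min\{k+1,p-k-1\}\cdot(n-2)\le p$.
\end{theorem}

\begin{proof}
Give each $\ell_i$ the weight $k+1$ and each $x_j$ the weight $p-k-1$. The displayed product is then $P$. Exchanging the two bases exchanges the two hypotheses, so we may assume that $(k+1)\Delta_+\le p$.

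We verify (P1) for $f=(x_1\cdots x_n)^{p-1}$. Let $T$ be an irreducible flat, and write $a=a(T)$ and $b=b(T)$. Then $\dim T\ge\max\{a,b\}$, and
$$\lambda(T)=pb+(k+1)(a-b),\qquad \ord_Tf+\dim T=pb+(\dim T-b).$$
If $a\le b$, then $\lceil\lambda(T)/p\rceil\le b$, while $\ord_Tf+\dim T\ge pb>p(b-1)$. If $a>b$, then $0<(k+1)(a-b)\le p$, so $\lceil\lambda(T)/p\rceil=b+1$. In this case $\dim T>b$, so $\ord_Tf+\dim T>pb$. Hence (P1) holds, and Proposition~\ref{prop-main} gives $P\notin\mpp$.

It remains to bound $\Delta_\pm$. A one-dimensional flat has $|a-b|\le1$. An irreducible flat of dimension at least $2$ contains members of both bases, since otherwise its members would be independent. For such a flat $1\le a,b\le n-1$, so $|a-b|\le n-2$. Thus $\Delta_\pm\le\max\{1,n-2\}$. As $k+1\le p$ and $p-k-1\le p$, the last sentence of the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
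Apply Theorem~\ref{thm-two} over $\overline{\F}_p$. Then apply \eqref{eq-avoid} with the sets $\F_p\setminus X_j$ for the forms $x_j$ and the sets $\F_p\setminus Y_i$ for the forms $\ell_i$. These have sizes $p-k-2$ and $k$, as required. One of $k+1$ and $p-k-1$ is at most $p/2$, so the hypothesis always holds when $n\le4$.
\end{proof}

\section{The Permanent conjecture}\label{sec-perm}

\begin{proof}[Proof of Theorem C]
In characteristic $2$ the permanent of $M$ equals its determinant, so we may assume that $p\ge3$. We may also pass to the algebraic closure of the field.

Since $2(n-2)\le p$, Theorem~\ref{thm-two} applies with $k=1$ and gives
$$(x_1\cdots x_n)^{p-3}\,\ell_1\cdots\ell_n\notin(x_1^p,\dots,x_n^p).$$
Hence $\ell_1\cdots\ell_n$ has a monomial $x_1^{c_1}\cdots x_n^{c_n}$ with all $c_j\le2$ and with coefficient $\gamma\ne0$. Take $c_j$ copies of the $j$-th column of $M$ for each $j$. This is an $n\times n$ submatrix of $(M\ M)$, and its permanent is $\gamma\cdot c_1!\cdots c_n!\ne0$.
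\end{proof}

\section{Concluding remarks and open questions}\label{sec-open}

Proposition~\ref{prop-main} suggests that the hypotheses of liftability and $n\le p$ in (P2) are unnecessary.

\begin{conjecture}\label{conj-main}
Every balanced weighted family satisfies $P\notin\mpp$.
\end{conjecture}

By the arguments of Sections~\ref{sec-proof} and~\ref{sec-perm}, Conjecture~\ref{conj-main} would give Conjecture~\ref{conj-DeVos} in full, and the Permanent conjecture in every positive characteristic. It would also give Theorem A with no restriction on $p$. The case $t_1=\dots=t_s=1$ of that statement contains the conjecture of Moghaddamzadeh recorded in \cite{Jafari}.

A proof has to use the fact that $p$ is a prime, and not merely a power of the characteristic. Give each of the seven nonzero linear forms in three variables over $\F_2$ the weight $3$. Then $\lambda(T)\le8\dim T$ for every subspace $T$. The product of the seven forms is the determinant with rows $(y_i,y_i^2,y_i^4)$, and each term of this determinant contains a fourth power. So its square, which is $P$, lies in $(y_1^8,y_2^8,y_3^8)$.

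The unestimated constant in Theorem A comes only from Lemma~\ref{lem-lift}, whereas Theorem B needs no lifting.

\begin{question}
Does Conjecture~\ref{conj-DeVos} hold for all $k$ whenever $p$ exceeds a fixed polynomial in $n$?
\end{question}

\begin{question}
Does Conjecture~\ref{conj-main} hold for liftable families when $n>p$, for instance for the rows of a totally unimodular matrix?
\end{question}

\end{document}
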